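\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\Zs}{\mathfrak{Z}}

\begin{document}

\title[Asteroidal triples and the cop and robber game]{Asteroidal triples and the cop and robber game on finite spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In which finite topological spaces can a cop catch a robber whom he cannot see? Barmak answered this question for spaces of height 1. We give a short and elementary proof of his classification: the robber escapes by one lemma about asteroidal triples, and the cop wins by sweeping a caterpillar from one end to the other. We then extend the method to classify finite $T_0$ spaces of any height. This recovers Barmak's necessary conditions and his sufficient conditions, and gives a space of seven points which shows that the former are not sufficient.
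\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a topological space in which a cop and a robber move continuously, as fast as they like. The cop gets no information about the robber, so he has to fix his route in advance. We use the terminology of \cite{Bar}. A \textit{curve} is a continuous map $\R_{\ge 0}\to X$. A \textit{strategy} for the cop is a curve $\gamma$ such that every curve $\rho$ satisfies $\rho(t)=\gamma(t)$ for some $t$. A \textit{strong strategy} is a path, defined on a compact interval, with the same property with respect to all paths on that interval. When the cop has no strategy, the robber is said to have one.

Games with an invisible evader have been studied on graphs by Parsons \cite{Par}, Britnell and Wildon \cite{BW} and Haslegrave \cite{Has}, among others. The game above is due to Barmak, who proved that the cop has a strategy in a connected finite $T_0$ space of height 1 exactly when it contains no cycle and neither of two spaces called scorpions \cite[Theorem 20]{Bar}. His proof treats cycles by a retraction and each scorpion by its own construction, based on minimal subdivisions of the time axis. It passes from paths to curves by a diagonal argument, and verifies the cop's strategy through Wofsey's lifting theorem \cite{Wof} and four cases. For arbitrary height he found necessary conditions and sufficient conditions \cite[Corollary 25 and Theorem 28]{Bar}, and left open whether the necessary ones suffice.

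In Sections \ref{sectriples} and \ref{secone} we prove the classification in height 1 (Theorem \ref{heightone}) directly from the definition of continuity. One escape (Lemma \ref{triple}) serves for both scorpions and for all cycles of length greater than four. The cop's route is checked by observing that the robber starts on his right and finishes on his left. The remaining two sections are not needed for this proof. They extend it to a classification of all finite $T_0$ spaces (Theorem \ref{general}), which contains Barmak's results on arbitrary height and answers his question in the negative (Corollary \ref{consequences}).

Our proofs use no result of \cite{Bar}, but they owe several ideas to it. The cop's route in height 1 is essentially Barmak's, and what is simpler here is its verification, which resembles that of the linear search in \cite{BW}. Letting the evader look ahead and choose among three hiding places is an idea found in \cite{Par}, \cite{BW} and \cite[Lemma 2 and Example 18]{Bar}. We formulate it by adapting the asteroidal triples of Lekkerkerker and Boland \cite{LB}. Other debts are indicated where they occur.

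\section{Finite spaces and asteroidal triples}\label{sectriples}

We regard a finite $T_0$ space $X$ as a poset whose open sets are the down-sets \cite{Ale,Sto}, and write $U_x=\{y : y\le x\}$. Continuous maps between such spaces are the order-preserving ones. A function $\gamma$ from an interval to $X$ is continuous if and only if each $t$ has a neighborhood which is mapped into $U_{\gamma(t)}$. In particular, a path is constant near any time at which its value is minimal. Comparable points are joined by a path, so the path-components of $X$ are the components of its comparability graph. We say that $\rho$ \textit{evades} $\gamma$ if $\rho(t)\neq\gamma(t)$ for all $t$.

A space has height 1 if its longest chains have two points. We identify a space of height at most 1 with its comparability graph, and speak of its cycles, neighbors and leaves (points with exactly one neighbor). A path in the sense of graph theory is called a \textit{fence}. If the graph is a tree, every connected subgraph is induced, and is therefore a subspace. The two \textit{scorpions} are shown in Figure \ref{figscorpions}.

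\begin{figure}[h]
\[
\xymatrix@C=8pt@R=22pt{
1' \ar@{-}[dr] & & 0 \ar@{-}[dl]\ar@{-}[d]\ar@{-}[dr] & & 2' \ar@{-}[dl] \\
 & 1 & 3 & 2 & }
\qquad\qquad
\xymatrix@C=14pt@R=22pt{
1 \ar@{-}[d]\ar@{-}[dr] & 2 \ar@{-}[d]\ar@{-}[dr] & & 3 \ar@{-}[d]\ar@{-}[dll] \\
1' & 0 & 2' & 3' }
\]
\caption{On the left, $S_{2,1}$: here $1,2,3<0$, $1<1'$ and $2<2'$. On the right, $S_{3,0}^{op}$: here $0<i$ and $i'<i$ for $i=1,2,3$.}\label{figscorpions}
\end{figure}

\begin{defi}
Three points of a finite $T_0$ space $X$ form an \textit{asteroidal triple} if no two of them have a common upper bound and, for each point $p$ of the triple, the other two are joined by a path in $X\smallsetminus U_p$.
\end{defi}

\begin{lemma}\label{triple}
If $X$ has an asteroidal triple, then the robber has a strategy in $X$.
\end{lemma}
\begin{proof}
Let $P$ be the triple and let $\gamma$ be a curve. Each $U_x$ contains at most one point of $P$, so
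\begin{equation}\label{local}
\text{every time has a neighborhood on which $\gamma$ takes at most one value in $P$.}
\end{equation}
We define times $0=t_0<t_1<\ldots$ and points $q_n\in P$ which $\gamma$ misses from $t_n$ to $t_{n+1}$. Suppose $t_n$ is given. If $\gamma$ misses a point of $P$ on $[t_n,\infty)$, call it $q_n$, put $t_{n+1}=\infty$ and stop. Otherwise the three numbers $\tau(p)=\inf\{t\ge t_n:\gamma(t)=p\}$, $p\in P$, are different by \eqref{local}, say $\tau(p)<\tau(p')<\tau(p'')$. Choose $t_{n+1}\in[\tau(p'),\tau(p''))$ with $\gamma(t_{n+1})=p'$, and put $q_n=p''$. Then $\gamma$ takes both values $p,p'$ on $[t_n,t_{n+1}]$. Hence, by \eqref{local}, the $t_n$ cannot have a finite limit.

Around the finite times $t_n$ with $n\ge1$ take disjoint small closed intervals $J_n$ such that $\gamma(J_n)\subseteq U_{\gamma(t_n)}$. The point $\gamma(t_n)\in P$ differs from $q_{n-1}$ and from $q_n$, so during $J_n$ the robber can go from $q_{n-1}$ to $q_n$ in $X\smallsetminus U_{\gamma(t_n)}$. At all other times between $t_n$ and $t_{n+1}$ he rests at $q_n$. This curve evades $\gamma$.
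\end{proof}

\begin{lemma}\label{findtriple}
Let $X$ be a space of height at most 1 with no cycle of length four. If $X$ contains a cycle or a subspace homeomorphic to a scorpion, then it has an asteroidal triple.
\end{lemma}
\begin{proof}
A shortest cycle has no chords and has at least three maximal points. Any three of these form an asteroidal triple, the required paths being the arcs between them. Suppose now that $X$ has no cycle and contains a scorpion $S$. The three leaves of $S$ are at distance at least $3$ from each other in $X$, so no two have a common upper bound. The fence in $S$ between two of them contains no point smaller than or equal to the third.
\end{proof}

\section{The classification in height 1}\label{secone}

A tree without scorpions is a caterpillar. The following lemma is a version, for posets, of the classical description of these trees (see \cite{HS}).

\begin{lemma}\label{spine}
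Let $T$ be a space of height 1 which is a tree and contains no scorpion. Then there is a fence
\[ m_0>p_1<m_1>\ldots>p_n<m_n \qquad (n\ge 0) \]
such that every other point of $T$ is a leaf adjacent to $m_0$, to $m_n$ or to some $p_i$.
\end{lemma}
\begin{proof}
If $T$ has two points, take $n=0$. Otherwise the points which are not leaves form a subtree. This subtree is a fence, because a point with three neighbors in it would be the center of a copy of $S_{2,1}$ (if maximal) or of $S_{3,0}^{op}$ (if minimal). Prolong the fence by a leaf at each end which is minimal. Now both ends are maximal, and every point outside the fence is a leaf adjacent to it. If $m_i$ had a third neighbor $q$ for some $0<i<n$, then $m_{i-1},p_i,m_i,p_{i+1},m_{i+1},q$ would form a copy of $S_{2,1}$.
\end{proof}

For $1\le i\le n$, let $L_i$ and $R_i$ be the components of $T\smallsetminus\{p_i\}$ which contain $m_{i-1}$ and $m_i$ respectively. Any other component is a single leaf above $p_i$. The lemma gives
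\begin{equation}\label{sides}
L_1\subseteq U_{m_0},\qquad R_n\subseteq U_{m_n},\qquad R_i\cap L_{i+1}=\{m_i\}\quad (0<i<n).
\end{equation}

\begin{theorem}[Barmak]\label{heightone}
For a connected finite $T_0$ space $X$ of height 1, the following are equivalent.
\begin{enumerate}
\item[(a)] The cop has a strong strategy in $X$.
\item[(b)] The cop has a strategy in $X$.
\item[(c)] $X$ has no cycle and no subspace homeomorphic to $S_{2,1}$ or to $S_{3,0}^{op}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b). The cop runs through the strong strategy and then stops.

(b)$\Rightarrow$(c). By Lemmas \ref{triple} and \ref{findtriple} we only have to exclude a cycle of length four, say $x,y<a,c$. Let $g:X\to X$ send $a$ to $c$, all other maximal points to $a$, $x$ to $y$, and all other minimal points to $x$. Then $g$ preserves the order and has no fixed point, so $g\gamma$ evades $\gamma$ for every curve $\gamma$.

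(c)$\Rightarrow$(a). Apply Lemma \ref{spine} to $X$ and define $\gamma:[-1,n+1]\to X$ as follows.
\begin{itemize}
\item At time $i=0,1,\ldots,n$ the cop is at $m_i$.
\item During $(i-1,i)$, for $1\le i\le n$, he is at $p_i$, except for one instant at each leaf above $p_i$.
\item At the times $-\frac1k$, $k\ge1$, he is at $m_0$. On the intervals between these times $\gamma$ is constant, with values running periodically through the points smaller than $m_0$. On $(n,n+1]$ he does the symmetric thing with $m_n$.
\end{itemize}
Near each $t$ the values of $\gamma$ lie in $U_{\gamma(t)}$, so $\gamma$ is continuous. Suppose that a path $\rho$ evades it.

We have $\rho(0)\neq m_0$. If $\rho(0)<m_0$, then $\rho$ is constant near $0$, and $\gamma$ takes the same value arbitrarily close to $0$. Hence $\rho(0)\notin U_{m_0}$, and likewise $\rho(n)\notin U_{m_n}$. In particular $X\neq U_{m_0}$, so $n\ge1$.

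The set $\rho^{-1}(p_i)$ is open and $\gamma^{-1}(p_i)$ is dense in $[i-1,i]$. So during $[i-1,i]$ the robber misses $p_i$ and stays in one component of $X\smallsetminus\{p_i\}$. This component is not a leaf above $p_i$, because the cop visits them all. Thus it is $L_i$ or $R_i$. By \eqref{sides} it is $R_1$ for $i=1$ and $L_n$ for $i=n$. Therefore, for some $0<i<n$, we have $\rho(i)\in R_i\cap L_{i+1}=\{m_i\}$. But $\gamma(i)=m_i$, a contradiction.
\end{proof}

\section{Two obstructions in greater height}

From now on $X$ is any finite $T_0$ space, and $\E(X)$ is the subspace of its maximal and minimal points. An \textit{extremal copy} of a space is a subspace $A\subseteq X$ which is homeomorphic to it and satisfies $\E(A)\subseteq\E(X)$. We will need the two spaces of Figure \ref{figyz}. The first one appears in \cite[Example 22]{Bar}, and Proposition \ref{twobounds} adapts the escape given there.

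\begin{figure}[h]
\[
\xymatrix@C=8pt@R=12pt{
 & & \\
a \ar@{-}[dr] & & c \ar@{-}[dl] \\
 & x \ar@{-}[d] & \\
 & y & }
\qquad\qquad
\xymatrix@C=8pt@R=12pt{
 & & b \ar@{-}[d] & & \\
 & & d' \ar@{-}[d] & & \\
a \ar@{-}[dr] & & d \ar@{-}[dl]\ar@{-}[dr] & & c \ar@{-}[dl] \\
 & e & & f & }
\]
\caption{On the left, $\Y$: here $y<x<a,c$. On the right, $\Zs$: here $e,f<d<d'<b$, $e<a$ and $f<c$.}\label{figyz}
\end{figure}

Given two different maximal points $a,c$, a \textit{crossing} is a path $[s,t]\to X$ from $a$ to $c$ which misses both points on $(s,t)$.

\begin{lemma}\label{swap}
If every crossing is evaded by some path from $c$ to $a$, then the robber has a strategy.
\end{lemma}
\begin{proof}
Let $\gamma$ be a curve. The sets $\gamma^{-1}(a)$ and $\gamma^{-1}(c)$ are closed and disjoint. So the intervals on which $\gamma$ is a crossing or the reverse of a crossing, whose interiors are disjoint, form a locally finite family. On these intervals the robber uses the hypothesis, reversing time if necessary. On the closure of each remaining interval the cop visits at most one of $a,c$, and the robber rests at one which the cop does not visit. The pieces agree at their endpoints.
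\end{proof}

\begin{prop}\label{twobounds}
If two different maximal points $a,c$ have two different common lower bounds $x,y$, then the robber has a strategy.
\end{prop}
\begin{proof}
Let $\gamma:[s,t]\to X$ be a crossing. Near a time at which its value is minimal in $\gamma((s,t))$, the path $\gamma$ is constant, say on $(u,v)$ with $s<u<v<t$. We may assume that this constant is not $x$. The path equal to $c$ on $[s,u]$, to $x$ on $(u,v)$ and to $a$ on $[v,t]$ evades $\gamma$. Apply Lemma \ref{swap}.
\end{proof}

Suppose $X$ has no extremal copy of $\Y$. Then each non-minimal point lies below a unique maximal point. As in \cite[Remark 24]{Bar}, sending it to this point and fixing the minimal points defines an order-preserving retraction $r:X\to\E(X)$. For $p$ minimal we have $r^{-1}(p)=\{p\}$. Hence
\begin{equation}\label{separate}
\text{if a path $\rho$ misses $p$, then $r\rho$ stays in one component of $\E(X)\smallsetminus\{p\}$.}
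\end{equation}

\begin{prop}\label{zeta}
Suppose that $\E(X)$ is a tree and that $X$ has no extremal copy of $\Y$. If $X$ has an extremal copy of $\Zs$, then the robber has a strategy.
\end{prop}
\begin{proof}
Name the points of the copy as in Figure \ref{figyz}, and let $\gamma:[s,t]\to X$ be a crossing from $a$ to $c$. The tree $\E(X)$ contains the fence $a>e<b>f<c$, so by \eqref{separate} there are times $u<v$ with $\gamma(u)=e$ and $\gamma(v)=f$. Note that $\gamma$ is constant near $u$ and near $v$. We define an evading path $\rho$ which is $c$ on $[s,u]$ and $a$ on $[v,t]$. Then Lemma \ref{swap} applies.

Case 1: $u$ and $v$ can be chosen so that $\gamma$ misses $b$ on $[u,v]$. For a small $\varepsilon>0$, let $\rho$ be $f$ on $(u,u+\varepsilon)$, $b$ on $[u+\varepsilon,v-\varepsilon]$ and $e$ on $(v-\varepsilon,v)$.

Case 2: the cop visits $b$ between any visit to $e$ and any later visit to $f$. Let $\rho$ be $d'$ on the closed set $K=\gamma^{-1}(b)\cap[u,v]$. In a component $(u',v')$ of $(u,v)\smallsetminus K$, no visit to $e$ precedes a visit to $f$. So there is $w\in[u',v']$ such that $\gamma$ misses $e$ on $(u',w)$ and misses $f$ on $(w,v')$. Let $\rho$ be $e$ on $(u',w)$ and $f$ on $(w,v')$. If $u'<w<v'$, let $\rho(w)$ be a point of $\{d,d'\}$ different from $\gamma(w)$. Then $\rho$ evades $\gamma$. It is continuous at each $w$, and it is continuous at the points of $K$ because $\rho((u,v))\subseteq U_{d'}$. Finally, $\gamma$ is $e$ near $u$ and $f$ near $v$, so $\rho$ is $f<c$ just after $u$ and $e<a$ just before $v$. Thus $\rho$ is continuous at $u$ and $v$ as well.
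\end{proof}

\section{Searches and the classification in the general case}

In greater height, an instantaneous visit to a point $x$ has to be replaced by an inspection of $U_x$. The searches below are a variant of the max strategy of \cite[Theorem 26]{Bar}, and our use of the Cantor set was suggested by the self-similar example of \cite[Section 8]{Bar}.

\begin{defi}
A \textit{search} of $U_x$ is a continuous map from a bounded open interval $J$ to $U_x$ which no continuous map $J\to U_x$ evades, and whose value is a minimal point on a dense subset of $J$.

Let $x$ be non-minimal, let $I$ be a compact interval and let $K\subseteq I$ be a closed nowhere dense set containing the ends of $I$. The components of $I\smallsetminus K$ are called \textit{gaps}. A \textit{patrol} of $U_x$ is a function $I\to U_x$ which is equal to $x$ on $K$ and is, on each gap, a search of $U_y$ for some $y<x$. A time $t\in K$ is a \textit{checkpoint} if, for every $y<x$, every neighborhood of $t$ contains a gap on which $U_y$ is searched.
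\end{defi}

Patrols are continuous, since their values lie in $U_x$. Searches and patrols can be moved to other intervals by increasing linear changes of variable.

\begin{lemma}\label{checkpoint}
If a continuous map $\rho$ into $X$ evades a patrol of $U_x$ near a checkpoint $t$, then $\rho(t)\notin U_x$.
\end{lemma}
\begin{proof}
Certainly $\rho(t)\ne x$. If $\rho(t)=y<x$, then $\rho$ maps a neighborhood of $t$ into $U_y$, and this neighborhood contains a gap on which $U_y$ is searched.
\end{proof}

It follows by induction that every $U_x$ has a search. If $x$ is minimal, take a constant map. Otherwise take a patrol on $[-1,1]$ with $K=\{0\}\cup\{\pm\frac1k:k\ge1\}$ in which each $y<x$ receives infinitely many gaps. Then $0$ is a checkpoint, so the restriction to $(-1,1)$ is a search. We are free to decide on which side of $0$ each $U_y$ is searched.

For $x$ non-minimal we can also take $K\subseteq[0,1]$ to be the middle-thirds Cantor set. Number the points smaller than $x$ as $y_0,\ldots,y_{N-1}$, and search $U_{y_j}$ on the gaps of length $3^{-k}$ with $k\equiv j \pmod N$. Then every time in $K$ is a checkpoint. We call this a \textit{Cantor patrol}.

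\begin{theorem}\label{general}
The cop has a strategy (equivalently, a strong strategy) in a non-empty finite $T_0$ space $X$ if and only if
\begin{enumerate}
\item[(i)] $\E(X)$ is a tree,
\item[(ii)] no subspace of $\E(X)$ is homeomorphic to $S_{2,1}$ or to $S_{3,0}^{op}$,
\item[(iii)] $X$ has no extremal copy of $\Y$, and
\item[(iv)] $X$ has no extremal copy of $\Zs$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose the cop has a strategy. Proposition \ref{twobounds} gives (iii) and excludes cycles of length four in $\E(X)$. The space $X$ is connected, since otherwise the robber rests in another component. Hence so is $\E(X)=r(X)$. An asteroidal triple of $\E(X)$ is also one of $X$, because a common upper bound can be taken maximal. So Lemmas \ref{triple} and \ref{findtriple} give (i) and (ii), and Proposition \ref{zeta} gives (iv).

Conversely, assume (i)--(iv). We construct a strong strategy, and may suppose that $X$ has more than one point. Apply Lemma \ref{spine} to $\E(X)$, and let $L_i,R_i$ now denote the preimages under $r$ of the components considered in \eqref{sides}. These are closed subsets of $X$. We have $L_1\subseteq U_{m_0}$ and $R_n\subseteq U_{m_n}$. For $0<i<n$, the sets $R_i$ and $L_{i+1}$ cover $X$, and their intersection lies in $U_{m_i}$.

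We first choose searches for the points $y<m_i$, where $0<i<n$. The minimal points of $U_{m_i}$ are $e=p_i$ and $f=p_{i+1}$. We claim that $U_y$ has a search, on an interval $(s,t)$, with the following property:
\begin{equation}\label{block}
\text{for some $w\in[s,t]$, the value $f$ is dense in $(s,w)$ and $e$ is dense in $(w,t)$.}
\end{equation}
If $U_y$ contains only one of $e,f$, any search will do, with $w=s$ or $w=t$. Suppose it contains both. Then no $z<y$ is above both, for otherwise $e,f,z,y,m_{i-1},m_i,m_{i+1}$ would form an extremal copy of $\Zs$. So we can use the search on $(-1,1)$ constructed above, placing the points $z\ge f$ to the left of $0$ and the points $z\ge e$ to the right. This proves the claim.

Define a path $\gamma:[0,2n+1]\to X$ as follows.
\begin{itemize}
\item On $[2i,2i+1]$, for $0\le i\le n$, it is a Cantor patrol of $U_{m_i}$. If $0<i<n$, all the searches in its gaps satisfy \eqref{block}.
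\item On $(2i-1,2i)$, for $1\le i\le n$, it is $p_i$ outside some disjoint closed subintervals, one for each leaf $b$ of $\E(X)$ above $p_i$. On such a subinterval it is $b$ at the ends and a search of $U_b$ in the interior.
\end{itemize}
Since $p_i$ is the only minimal point of each of these $U_b$, the value $p_i$ is dense in $[2i-1,2i]$.

Suppose $\rho$ evades $\gamma$. By Lemma \ref{checkpoint}, $\rho(1)\notin U_{m_0}$ and $\rho(2n)\notin U_{m_n}$, so $n\ge1$. During $[2i-1,2i]$ the robber misses $p_i$. By \eqref{separate} he stays in $L_i$, in $R_i$, or in $U_b$ for a leaf $b$ above $p_i$, and the search of $U_b$ excludes the last option. He stays in $R_1$ for $i=1$ and in $L_n$ for $i=n$. So there is $0<i<n$ with $\rho(2i)\in R_i$ and $\rho(2i+1)\in L_{i+1}$.

Let $K$ be the Cantor set of $[2i,2i+1]$. At times in $K$ the robber is outside $U_{m_i}$, by Lemma \ref{checkpoint}. Thus $K$ is the disjoint union of the closed sets $K\cap\rho^{-1}(R_i)$ and $K\cap\rho^{-1}(L_{i+1})$. Let $s$ be the maximum of the first set, and let $t$ be the least point of the second which is greater than $s$. Then $(s,t)$ is a gap. As $\rho(s)\notin L_{i+1}$ and $\rho(t)\in L_{i+1}$, by \eqref{separate} the robber is at $f=p_{i+1}$ at some time $u\in(s,t)$. As $f\in R_i$ and $\rho(t)\notin R_i$, he is at $e=p_i$ at some time $v\in(u,t)$. With $w$ as in \eqref{block}, either $u<w$ or $v>w$. Since $\rho$ is constant near $u$ and near $v$, he is caught in both cases, a contradiction.
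\end{proof}

Conditions (i)--(iii) are the necessary conditions of \cite[Corollary 25]{Bar}, where (i) is phrased as simple connectedness of $\E(X)$. The sufficient conditions of \cite[Theorem 28]{Bar} add to these the absence of extremal copies of $\Y^{op}$, the space $\Y$ with the opposite order.

\begin{coro}\label{consequences}
Let $X$ be a finite $T_0$ space satisfying {\rm (i)--(iii)}. If $X$ has no extremal copy of $\Y^{op}$, or if its height is at most 2, then the cop has a strategy in $X$. On the other hand, $\Zs$ satisfies {\rm (i)--(iii)} and the robber has a strategy in $\Zs$.
\end{coro}
\begin{proof}
The space $\Zs$ has height 3, and $\{e,f,d,b\}$ is an extremal copy of $\Y^{op}$ in it. So either hypothesis implies (iv). For the last assertion, $\E(\Zs)$ is the fence $a>e<b>f<c$, and $b$ is the only maximal point above $d$ or $d'$. Hence $\Zs$ satisfies (i)--(iii) but not (iv).
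\end{proof}

\begin{remark}
The six-point space of \cite[Section 8]{Bar}, in which Barmak found a self-similar strategy for the cop, is $\Zs\smallsetminus\{d'\}$. It has height 2, so it is also covered by Corollary \ref{consequences}.
\end{remark}

\end{document}
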